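\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Complete description of the frame of the variety of Lie algebras}
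\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the complex Lie algebras that lie on every irreducible component of the variety of $n$-dimensional Lie algebras, for each $n\ge7$. This problem is due to Gorbatsevich, who solved it for $n\le 6$. There are $9$, $8$, $8$ and $5$ such algebras for $n=7,8,9,10$, and exactly four for every $n\ge 11$. We also show that the projectivized variety of Lie algebras is simply connected in all these dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Lie algebras that are common to all irreducible components of the variety $\cL_n$ of Lie brackets on $\C^n$. The components were listed for $n\le 7$ by Carles and Diakit\'e \cite{CD}, and no such list is available in general. Their intersection is called the \emph{frame} of $\cL_n$, and its members are called \emph{founding} Lie algebras. Thus a Lie algebra is founding if its deformations reach every component.

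The frame was studied in a series of papers by Gorbatsevich. He proved in \cite{G09} that it is nontrivial. In \cite{G12} he showed that founding algebras, very small dimensions aside, are nilpotent and have an abelian ideal of codimension one. There he also gave examples in arbitrary dimension and raised, in the form of a conjecture, the problem of describing all of them. In \cite{G14} he determined the frame for $n\le 6$ and proved simple connectedness of the projectivizations in the same range. To our knowledge, the frame has not been determined for any $n\ge 7$.

We determine it for all $n\ge 7$ (Theorem \ref{main}). For a partition $a$ of $n-1$, let $T_a$ be the extension of $\C^{n-1}$ by a nilpotent operator of Jordan type $a$. The frame turns out to be the orbit closure of one algebra $T_{\lambda(n)}$, where
\begin{gather*}
\lambda(7)=(4,2),\qquad \lambda(8)=(3,3,1),\qquad \lambda(9)=(3,2,2,1),\qquad \lambda(10)=(2,2,2,2,1),\\
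\lambda(n)=(2,2,2,1^{n-7})\quad\text{for } n\ge 11 .
\end{gather*}
The proof needs no list of components and does not depend on \cite{G09,G12,G14}.

First we attach to each component a partition, its type, which decides which algebras $T_a$ the component contains. Here we use In\"on\"u--Wigner contractions with respect to one-dimensional subalgebras, and their further degenerations as described by Kaygorodov and Volkov \cite{KV}.

The main step is to prove that every type dominates $\lambda(n)$. For this we vary the derivation by which an algebra acts on an ideal of codimension one. This way of deforming goes back to Carles \cite{Ca} and to Grunewald and O'Halloran \cite{GO}. We show that too small a type forces such an ideal to have few derivations, and then we construct more of them.

Finally, we exhibit a component of type $\lambda(n)$ and deduce the description of the frame. We also extend simple connectedness to all $n\ge 7$, using Horrocks' idea \cite{Ho} of comparing a variety with the fixed locus of a unipotent group. The founding algebras are listed in Section \ref{tab}.

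\section{Preliminaries}

All spaces are complex and finite-dimensional. The word ``near'' refers to the Euclidean topology, and ``closed'' refers to the Zariski topology.

\subsection{Partitions and operators}
For partitions of the same number we write $a\succeq b$ if $a_1+\dots+a_j\ge b_1+\dots+b_j$ for all $j$. Partitions are added componentwise, and $\len a$ is the number of parts of $a$.

For an operator $A$ on an $m$-dimensional space, let $\pi(A)$ be the partition of $m$ formed by the degrees of the invariant factors of $A$. It is the sum, over all eigenvalues, of the partitions formed by the sizes of the Jordan blocks. Hence $\pi(A\oplus B)=\pi(A)+\pi(B)$ if $A$ and $B$ have disjoint spectra. The first part $\pi_1(A)$ is the degree of the minimal polynomial. We put
$$\delta(A)=\min_{t\in\C}\rk(A-t)=m-\len\pi(A).$$
Note that $\pi(A)\preceq\pi(B)$ implies $\delta(A)\le\delta(B)$.

The sum of the first $j$ parts of $\pi(A)$ is the largest dimension of an invariant subspace generated by $j$ vectors. Therefore $\pi(A')\succeq\pi(A)$ for $A'$ near $A$, and $\{A\mid\pi(A)\preceq a\}$ is a closed cone.

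\begin{Lem}\label{rankone}
Let $m\ge4$. If $\delta(E)\le1$ for all $E$ in a linear subspace of $\gl_m$, then this subspace has dimension at most $m+1$.
\end{Lem}
\begin{proof}
Let $t(E)$ be the unique scalar with $\rk(E-t(E))\le 1$. A nonzero scalar matrix is not a sum of three matrices of rank at most $1$, so $t$ is linear. Its kernel is a space of matrices $v\otimes\ell$. In such a space either $v$ or $\ell$ is fixed, so its dimension is at most $m$.
\end{proof}

\subsection{Degenerations}
We write $\g\to\g'$ if $\g'$ lies in the closure of the $GL_n$-orbit of $\g$. Every component of $\cL_n$ is stable under degenerations. For a derivation $E$ of $\h$, we denote by $\C\ltimes_E\h$ the extension of $\h$ by an element acting as $E$. We put $T(A)=\C\ltimes_A\C^{n-1}$.

For $0\ne x\in\g$, let $A_x$ be the operator induced by $\ad x$ on $\g/\langle x\rangle$. The In\"on\"u--Wigner contraction \cite{IW} with respect to $\langle x\rangle$ gives $\g\to T(A_x)$. By \cite[Theorem 4.4]{KV}, $T(A)\to T_a$ if and only if $a\preceq\pi(A)$. Thus
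\begin{equation}\label{IW}
\g\to T_a\quad\text{whenever } a\preceq\pi(A_x)\text{ for some }x\neq 0 .
\end{equation}

\subsection{Nilpotent Lie algebras}
We call a Lie algebra \emph{multiplicity free} if it has a derivation with pairwise distinct nonzero eigenvalues. Abelian algebras, Heisenberg algebras, the algebras $T_a$, algebras of class $2$ with three generators, and direct sums of these are multiplicity free. In each case one takes a general diagonal derivation in the standard basis.

We use one fact from the low-dimensional classification; see \cite{Ma} and the list in \cite[Section 2]{FC}.
\begin{itemize}
\item[(N)] A nonzero Lie algebra that has only nilpotent derivations has dimension at least $7$. In dimension $7$ it contains an element $y$ with $(\ad y)^3\ne0$.
\end{itemize}
Indeed, $(\ad e_1)^3e_2\neq0$ in each of the algebras 0.1--0.8 of that list.

The \emph{breadth} of $\g$ is $\max_y\rk\ad y$. The following is proved in \cite{KMS}.
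\begin{itemize}
\item[(B)] If $\g$ has breadth at most $1$, then $\dim[\g,\g]\le1$. If $\g$ is nilpotent of breadth $2$, then either $\dim[\g,\g]=2$, or $\g$ is the direct sum of an abelian algebra and a free nilpotent algebra. The latter has class $3$ and two generators, or class $2$ and three generators.
\end{itemize}

\begin{Lem}\label{breadth}
Let $\g\neq0$ be nilpotent. If its breadth is at most $2$, then $\g$ has an invertible derivation. If its breadth is $3$, then some ideal of codimension one has an invertible derivation.
\end{Lem}
\begin{proof}
Both conclusions hold if $\g$ has a grading by positive integers. So we may assume that the class is at least $3$. Let $\g=\g^1\supset\g^2\supset\cdots$ be the lower central series. If $i\ge 2$ and $\g^i\ne0$, then $[y,\g^{i-1}]\not\subset\g^{i+1}$ for general $y$. Hence $\g/\g^{i+1}$ has larger breadth than $\g/\g^i$.

Define $d:\g^*\to\Lambda^2\g^*$ by $df(u,v)=f([u,v])$, and let $U_i$ be the annihilator of $\g^{i+1}$. Choose a basis $z_1,\dots,z_k$ of $U_2$ modulo $U_1$, and choose $z'\in U_3\setminus U_2$. The forms $dz_i\in\Lambda^2U_1$ are independent, and
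$$dz'=\sum\ell_i\wedge z_i+\omega,\qquad \sum\ell_i\wedge dz_i=0,$$
where $\omega\in\Lambda^2U_1$ and the $\ell_i\in U_1$ are not all zero. The second equality follows from the Jacobi identity. Put $L=\langle\ell_1,\dots,\ell_k\rangle$ and consider the condition
\begin{equation}\label{grad}
\g^*=U_2\oplus\langle z'\rangle,\quad\text{and } dz_1,\dots,dz_k\in L\wedge U'\text{ for some complement $U'$ of $L$ in $U_1$.}
\end{equation}
If it holds, then adding elements of $U_1$ to the $z_i$ we arrange that $\omega\in\Lambda^2U'$. Giving $L$, $U'$, $z_i$, $z'$ the degrees $1,2,3,4$, we get a positive grading.

Suppose that the breadth is at most $2$. By (B) we may assume that $\dim\g^2=2$. Then $k=1$, $dz_1$ is divisible by $\ell_1$, and \eqref{grad} holds.

Suppose that the breadth is $3$. If $dz=a\wedge b\ne0$ for some $z\in U_2$, take the ideal $\h=\ker a$. For general $y\in\h$, the functional $z$ vanishes on $[y,\h]$ but not on $[y,\g]$. So $\h$ has breadth at most $2$, and we are done.

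Assume now that $dU_2$ contains no nonzero decomposable form. Then (B), applied to $\g/\g^3$, gives $k\le2$. If $\dim L=1$, then a nonzero form in $dU_2$ is divisible by a generator of $L$, which is excluded. So $k=\dim L=2$. Then $\g/\g^3$ has breadth $2$, and $\g^4=0$. The relation $\sum\ell_i\wedge dz_i=0$ gives
$$dz_1=\ell_1\wedge a+\ell_2\wedge b,\qquad dz_2=\ell_1\wedge b+\ell_2\wedge c .$$
The covectors $\ell_1,\ell_2,a,b,c$ are independent, since any pencil of $2$-forms in four variables contains a decomposable form.

Consider any nonzero relation $\sum\ell_i'\wedge dz_i=0$. As above, $\ell_1'\wedge\ell_2'$ is nonzero, and it divides all the products $dz_i\wedge dz_j$. Hence $\ell'_1,\ell'_2\in L$, and substitution shows that $(\ell_1',\ell_2')$ is proportional to $(\ell_1,\ell_2)$. So $\dim U_3/U_2=1$, and \eqref{grad} holds with $a,b,c\in U'$.
\end{proof}

\section{The type of an irreducible component}

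Let $\cC$ be a component of $\cL_n$. The pairs $(\g,x)$ with $\g\in\cC$ and $x\ne0$ form an irreducible variety.

\begin{Def}
A pair $(\g,x)$ is \emph{general} if $\g$ lies on no other component and each of the following takes its largest value at $(\g,x)$: the partition $\pi(A_x)$, the rank of $A_x$, the number of nonzero eigenvalues of $\ad x$ counted with multiplicity, and the number of distinct eigenvalues of $\ad x$. We denote the first three values by $\pi(\cC)$, $r(\cC)$, $\nu(\cC)$, and we call $\pi(\cC)$ the \emph{type} of $\cC$. We also put $\delta(\cC)=n-1-\len\pi(\cC)$.
\end{Def}

By semicontinuity, the general pairs form a dense open set.

\begin{Lem}\label{type}
$T_a\in\cC$ if and only if $a\preceq\pi(\cC)$.
\end{Lem}
\begin{proof}
The algebra $T_a$ has an element $x$ with $\pi(A_x)=a$, which proves necessity. Sufficiency is \eqref{IW}.
\end{proof}

Until the end of Section \ref{lower} we fix a general pair $(\g,x)$.

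\begin{Lem}\label{replace}
Let $E$ be a derivation of an ideal $\h\subset\g$ of codimension one. Then $\pi(E)\preceq\pi(\cC)$, and $E$ has at most $\nu(\cC)$ nonzero eigenvalues. In particular, $\pi(\cC)=(n-1)$ if $\h$ is multiplicity free.
\end{Lem}
\begin{proof}
As $E$ runs over all derivations, the algebras $\C\ltimes_E\h$ form an irreducible family containing $\g$. So they all lie in $\cC$.
\end{proof}

Suppose that $\g$ is solvable. The generalized null space $\fc$ of $\ad x$ is a Cartan subalgebra. Write $\g=\fc\oplus\g_*$, where $\g_*$ is the sum of the root spaces $\g_\beta$ with $0\ne\beta\in\fc^*$. Then $\dim\g_*=\nu(\cC)$, and distinct roots take distinct nonzero values at $x$. For a root $\alpha$, put
$$\fc_\alpha=\ker\alpha,\qquad \h=\h(\alpha)=\fc_\alpha\oplus\g_*,\qquad D=\ad x|_\h .$$
Since $[\g,\g]$ acts nilpotently, it lies in $\h$. So $\h$ is an ideal of codimension one, and $D$ is conjugate to $A_x$. The ideal $\h$ is graded by $\h_0=\fc_\alpha$ and $\h_\beta=\g_\beta$. We call a derivation of a graded algebra \emph{homogeneous} if it preserves every graded piece.

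\begin{Lem}\label{key}
If $E$ is a homogeneous derivation of $\h$, then $\pi(E|_{\h_\beta})\preceq\pi(D|_{\h_\beta})$ for every $\beta$. In particular, $E$ is scalar on each piece on which $D$ is scalar.
\end{Lem}
\begin{proof}
For small $t$ the spectra of $D+tE$ on different pieces are disjoint. By Lemma \ref{replace},
$$\sum_\beta\pi\big((D+tE)|_{\h_\beta}\big)=\pi(D+tE)\preceq\pi(D)=\sum_\beta\pi(D|_{\h_\beta}).$$
Each summand on the left dominates the corresponding summand on the right, so they are equal. The closed cone $\{A\mid \pi(A)\preceq\pi(D|_{\h_\beta})\}$ therefore contains $(D+tE)|_{\h_\beta}$ for all $t$, and hence it contains $E|_{\h_\beta}$.
\end{proof}

\section{A lower bound for the type}\label{lower}

Throughout this section $n\ge7$. Our goal is the following statement.

\begin{Prop}\label{bound}
$\pi(\cC)\succeq\lambda(n)$ for every component $\cC$ of $\cL_n$.
\end{Prop}

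We will bound the number of parts of $\pi(\cC)$ and then exclude three partitions.

\subsection{Nonsolvable algebras}

\begin{Lem}\label{nonsolv}
If $\g$ is not solvable, then $\delta(\cC)\ge4$ and $\pi_1(\cC)\ge3$. If moreover $n\le8$, then $\pi_1(\cC)\ge4$.
\end{Lem}
\begin{proof}
Choose a subalgebra $\fs\cong\fsl_2$ with standard semisimple element $u$. Let $\fr$ be the centralizer of $\fs$.

Suppose first that $\g=\fs\oplus\fr$. For $y\in\fr$ and $t\ne0$, the operator $A_{tu+y}$ is conjugate to $\mathrm{diag}(2t,-2t)\oplus\ad_\fr y$. So we are done if $\delta(\ad_\fr y)\ge2$ for some $y$. Otherwise, either $\fr$ has breadth at most $1$, or some $\ad_\fr y$ has a nonzero eigenvalue whose eigenspace is a hyperplane. In both cases $\fr$ has an ideal $\fr_1$ of codimension one that is abelian or is the direct sum of a Heisenberg algebra and an abelian one. Then $\fs\oplus\fr_1$ has a derivation with distinct eigenvalues, and $\pi(\cC)=(n-1)$.

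Now let $\g\ne\fs\oplus\fr$. Then $\rk A_u\ge4$. By the representation theory of $\fsl_2$, the eigenvalues $\pm2$ of $\ad u$ have multiplicity at most $n/3$, and the other nonzero eigenvalues have multiplicity at most $(n-3)/2$. Hence $\delta(A_u)\ge4$. If $\ad u$ has an eigenvalue other than $0,\pm2$, then $\pi_1(A_u)\ge4$. Otherwise the $\fs$-module $\g$ is the sum of $\fr$ and at least two adjoint modules, and $\pi_1(A_u)=3$.

In the last case let $n\le 8$. Then $\g=\fq\oplus\fr$, where $\fq\supset\fs$ is the sum of two adjoint modules and $\dim\fr\in\{1,2\}$. The exterior square of the adjoint module is adjoint, so $\fq$ is an ideal. If $\fq\cong\fsl_2\oplus\fsl_2$, it has an element with four distinct nonzero eigenvalues. Otherwise the radical $P$ of $\fq$ is an abelian ideal of $\g$ of dimension $3$. Take an ideal $\fr_1\subset\fr$ of codimension one. The sum of $\ad u$ and the projection onto $P$ is a derivation of $(\fs\oplus\fr_1)\ltimes P$ with six distinct eigenvalues, and Lemma \ref{replace} applies.
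\end{proof}

\subsection{Solvable algebras of small breadth}

\begin{Lem}\label{rank}
If $\g$ is solvable, then $r(\cC)\ge4$.
\end{Lem}
\begin{proof}
Suppose that $r(\cC)\le3$, and put $\nu=\nu(\cC)$. For general $y\in\fc$ we have $\rk A_y=\nu+\rk\ad_\fc y$. So $\nu\le 3$, and $\fc$ has breadth at most $3-\nu$. We will contradict Lemma \ref{replace} by finding a derivation with more than $\nu$ nonzero eigenvalues. For $\nu=0$ it is given by Lemma \ref{breadth}. For $\nu>0$ we fix a root $\alpha$ and put $\h=\h(\alpha)$.

\emph{Case 1: $\nu\le2$ and all roots vanish on $\fc_\alpha$.} Then $\h$ is nilpotent. If $\nu=1$, it is the direct sum of $\fc_\alpha$ and a line. If $\nu=2$, then both $[\fc_\alpha,\fc_\alpha]$ and $[\h,\g_*]$ have dimension at most $1$. In either case $\h$ has breadth at most $2$, so it has an invertible derivation.

\emph{Case 2: $\nu=2$ and there is a root $\beta$ independent of $\alpha$.} Then $\g_*$ is abelian. Since $\dim[\fc_\alpha,\fc_\alpha]\le1$, the algebra $\fc_\alpha$ has a basis in which the only nonzero brackets are of the form $[p_i,q_i]=z$, and in which $\beta$ is the coordinate of $p_1$ or of a central basis vector other than $z$. Hence $\fc_\alpha$ has a nonzero diagonal derivation $E$ with $\beta E=0$. Extend it by the identity on $\g_*$.

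\emph{Case 3: $\nu=3$.} Then $\fc$ is abelian of dimension at least $4$. Its image in $\gl(\g_*)$ is commutative, so it has dimension at most $3$. Thus the kernel $K$ is nonzero, and it is central in $\g$. If there is $w\in K\setminus[\g,\g]$, choose a functional $\chi$ that vanishes on $[\g,\g]$ with $\chi(w)=1$. Then $D+w\otimes\chi$ is a derivation of $\h$ with four nonzero eigenvalues.

Otherwise $K\subset[\g_\beta,\g_{-\beta}]$ for the unique pair of opposite roots $\pm\beta$. If there are three distinct roots, the image of $\fc$ has dimension at most $2$ and $\dim K\le1$. If not, we may assume that $\dim\g_\beta=2$ and $\g_{-\beta}=\langle f\rangle$. The image of $\fc$ embeds in $\gl(\g_\beta)$, so its dimension is at most $2$, and $\dim K\le2$. For $y\in\fc$ and $v\in\g_\beta$ we have
$$0=[y,[v,f]]=[(\ad y-\beta(y))v,f].$$
So if $\dim K=2$, then $\fc$ acts on $\g_\beta$ by scalars. In all cases $\dim\fc\le3$, a contradiction.
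\end{proof}

\subsection{Solvable algebras with a large root space}

\begin{Lem}\label{large}
If $\g$ is solvable, then $\delta(\cC)\ge3$. If moreover $n\le10$, then $\delta(\cC)\ge4$.
\end{Lem}
\begin{proof}
Suppose that $\delta(\cC)\le3$. By Lemma \ref{rank}, $\delta(\cC)=\rk(A_x-\alpha(x))$ for some root $\alpha$. Write $\h=\h(\alpha)=V\oplus W$, where $V=\g_\alpha$ and $W=\bigoplus W_\beta$ is the sum of the other graded pieces. Put $m=\dim V$ and $w=\dim W$. Then
$$w+\delta(D|_V)=\delta(\cC)\le3,\qquad m+w=n-1\ge6 .$$
It suffices to reach a contradiction when $w\le2$, and when $w=3$ and $m\le6$.

Let $\fd\subset\gl(V)$ consist of the restrictions of homogeneous derivations. By Lemma \ref{key},
\begin{equation}\label{small}
\delta(E)\le3-w\quad\text{for all }E\in\fd .
\end{equation}
In particular, $W_0$ acts on $V$ by nilpotent operators of rank at most $3-w$.

Choose a homogeneous basis of $W$. The structure constants that involve $V$ amount to the following tensors on $V$:
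\begin{itemize}
\item \emph{forms}, from $\Lambda^2V\to W_{2\alpha}$;
\item \emph{operators}, from $W_0\otimes V\to V$;
\item \emph{covectors}, from $V\otimes W_\beta\to W_{\alpha+\beta}$;
\item \emph{vectors}, from $W_\beta\otimes W_{\alpha-\beta}\to V$.
\end{itemize}
Call two basis vectors of $W$ \emph{linked} if their weights differ by $\alpha$ or add up to $\alpha$. Both cannot happen, since neither weight is $\alpha$. Each linked pair contributes one covector or one vector. Let $\fa\subset\gl(V)$ be the annihilator of all these tensors. Its elements, extended by zero on $W$, are derivations, so $\fa\subset\fd$.

\smallskip
\emph{Case 1: $w\le1$.} Then $\h$ is abelian, or the direct sum of a Heisenberg algebra and an abelian one, or of the form $T_a$. So it is multiplicity free, and $\delta(\cC)=n-2>3$.

\smallskip
\emph{Case 2: $w=2$.} Here $m\ge4$. By \eqref{small} and Lemma \ref{rankone}, it suffices to show that $\dim\fd\ge m+2$. Note that $\binom m2\ge m+2$ and $(m-1)(m-2)\ge m+2$.

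If $W=[V,V]$, then $\fd$ is the stabilizer of a subspace of codimension $2$ in $\Lambda^2V$. So $\dim\fd\ge m^2-2\big(\binom m2-2\big)=m+4$.

If $W\ne[V,V]$ and $W_0=0$, there is at most one independent form and at most one vector or covector. So $\dim\fa\ge m^2-\binom m2-m=\binom m2$.

If $W=W_0\oplus W_{2\alpha}$ with both summands nonzero, there are a form $\omega$ and an operator $v\otimes\ell$. We may assume that the operator is nonzero, since otherwise the previous count applies. It annihilates $\omega$, so $\omega(v,\cdot)$ is a multiple of $\ell$. The equalities $Ev=0$ and $\ell E=0$ are $2m-1$ conditions on $E$, and they put $v$ in the kernel of the form $E\cdot\omega$. Hence $\dim\fa\ge(m-1)^2-\binom{m-1}2=\binom m2$.

In the remaining cases there are no forms or vectors. We have either one operator of rank at most $1$ and at most one covector, or a pencil of operators of rank at most $1$. So $\fa$ contains the annihilator of one vector and two covectors, or of two vectors and one covector. Hence $\dim\fa\ge(m-1)(m-2)$.

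\smallskip
\emph{Case 3: $w=3$ and $3\le m\le6$.} Now the operators vanish, and by \eqref{small} it suffices to find a nonscalar element of $\fd$. It is enough to show that $\fa\ne0$, because either $\fa=\gl(V)$ or $\fa$ contains no nonzero scalar.

\emph{(a) $\dim W_{2\alpha}\le1$.} A vector linked with one of weight $2\alpha$ has weight $3\alpha$ or $-\alpha$, and two such vectors are never linked. So either there are at most one form and at most two linked pairs, or there are no forms and three linked pairs. The tuple of tensors therefore lies in a space of dimension at most $\binom m2+2m$ or $3m$, respectively. This dimension is less than $m^2$, and hence $\fa\ne0$, unless $m=3$ and there are three tensors.

In that situation $\fa\ne0$ as soon as $GL(V)$ has a nonconstant rational invariant on the space of tuples, since then no orbit is open. If both a vector and a covector occur, take $\ell(v)$. For a form and two vectors take $\omega(v_1,v_2)$. For a form and two covectors take $(\omega\wedge\ell_1)/(\omega\wedge\ell_2)$. Three covectors cannot occur, since three weights cannot differ pairwise by $\pm\alpha$. Three vectors occur only if $W=W_{\alpha/2}$. Then either they are dependent and $\fa\ne0$, or $\h$ is free of class $2$ on three generators and $\fd=\gl(V)$.

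\emph{(b) $\dim W_{2\alpha}\ge2$ and $W\ne[V,V]$.} The forms are spanned by two forms $\omega_1,\omega_2$. If all vectors and covectors vanish, then $\dim\fa\ge m^2-2\binom m2>0$. Otherwise $W=W_{2\alpha}\oplus\langle y\rangle$, where $y$ has weight $-\alpha$ or $3\alpha$.

If the weight is $-\alpha$, then $[y,V]=0$, and so $[y,[V,V]]=0$. Thus there are $k\le2$ independent forms and at most $2-k$ independent vectors, and $\dim\fa\ge m^2-k\binom m2-(2-k)m>0$.

If the weight is $3\alpha$, there are two covectors, and the Jacobi identity reads $\ell_1\wedge\omega_1+\ell_2\wedge\omega_2=0$. Put $L=\langle\ell_1,\ell_2\rangle$. If $\dim L=1$, we may assume that $\ell_2=0$. Then $\omega_1\in\ell_1\wedge V^*$, and
$$\dim\fa\ge m^2-m-(m-1)-\tbinom m2=\tbinom{m-1}2>0 .$$
If $\dim L=2$, then $\omega_1,\omega_2\in L\wedge V^*$. Consider the maps $E:V\to L^\perp\subset V$ that act on $L^\perp$ as some scalar $t$. They form a space of dimension $2(m-2)+1\ge3$. For such a map,
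$$\omega_i(E\cdot,\cdot)+\omega_i(\cdot,E\cdot)-t\omega_i\in\Lambda^2L\qquad(i=1,2).$$
Since $\dim\Lambda^2L=1$, both expressions vanish for some $E\ne0$. This $E$ is not scalar, and its extension by the scalar $t$ on $W$ is a derivation.

\emph{(c) $W=[V,V]$.} Here $\fd$ is isomorphic to the annihilator of the bracket in $\gl(V)\oplus\gl(W)$. For $m\le5$ its dimension is at least $m^2+9-3\binom m2\ge4$.

Let $m=6$. Consider the triples of forms with matrices
$\left(\begin{smallmatrix}0&B_i\\-B_i^{\top}&0\end{smallmatrix}\right)$, where the $B_i$ are $3\times3$ matrices. The projections onto the two blocks extend to derivations, so the annihilator of such a triple has dimension at least $2$. We claim that the $GL(V)$-translates of these triples are dense among all triples. By semicontinuity, this gives $\dim\fd\ge2$.

To prove the claim, take $B_1=I$ and $B_2=\mathrm{diag}(1,2,3)$, and let $B_3$ be the matrix of a $3$-cycle. The off-diagonal blocks $X,Y$ of $\gl(V)$ change the diagonal blocks of the triple by $(X^\top B_i-B_i^\top X)_i$ and $(B_iY-Y^\top B_i^\top)_i$. If all $X^\top B_i$ are symmetric, then $X$ is symmetric by $i=1$, diagonal by $i=2$, and zero by $i=3$. The same holds for $Y$. So both maps are isomorphisms of $9$-dimensional spaces. Hence the translation map has surjective differential at this triple, and the claim follows.
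\end{proof}

\subsection{Three exceptional partitions}

\begin{Lem}\label{three}
The type $\pi(\cC)$ is not one of $(3,3)$, $(3,2,2)$, $(2,2,2,2)$.
\end{Lem}
\begin{proof}
Suppose that it is. By Lemma \ref{nonsolv}, $\g$ is solvable. We will use the classical fact that a complex Lie algebra with $(\ad y)^2=0$ for all $y$ has class at most $2$. Every algebra of class at most $2$ has an invertible derivation.

Let $\g$ be nilpotent, and let $\h$ be an ideal of codimension one. By Lemma \ref{replace}, all derivations of $\h$ satisfy $E^3=0$ if $n\le8$, and $E^2=0$ if $n=9$. The first contradicts (N), and the second contradicts the facts just recalled.

So $\g$ has a root $\alpha$. Put $\h=\h(\alpha)$. Since $\pi(\cC)$ is the sum of the partitions $\pi(D|_{\h_\beta})$, there are at most three graded pieces.

\smallskip
\emph{Case 1: $\fc_\alpha\ne0$.} Then $\nu(\cC)<n-1$, so $\h$ cannot be nilpotent of class at most $2$. We apply Lemma \ref{key} to the derivations $\ad y$ with $y\in\fc_\alpha$.

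Suppose that $\alpha$ is the only root. Then $\g_\alpha$ is abelian. All these derivations have square zero, and either they all vanish on $\g_\alpha$ or they all vanish on $\fc_\alpha$. In the first case $\h$ is the direct sum of $\g_\alpha$ and an algebra of class at most $2$. In the second case they commute, so their pairwise products vanish. In both cases $\h$ has class at most $2$.

Suppose that there is a second root $\beta$. Then $D$ is scalar on all three pieces, whose dimensions are $2,2,2$ or $3,3,1$ in some order. So $\fc_\alpha$ is abelian and acts on the root spaces by scalars. If $\beta$ is proportional to $\alpha$, then $\fc_\alpha$ is central in $\h$, and $\h$ has class at most $2$. Otherwise $\g_*$ is abelian, and all of $\gl(\g_\alpha)\oplus\gl(\g_\beta)$ acts by derivations. This contradicts Lemma \ref{key}.

\smallskip
\emph{Case 2: $\fc_\alpha=0$ and there are at most two roots.} Then $\h=V\oplus Z$ with graded pieces $V$ and $Z$, where $Z$ is central and contains $[V,V]$. If $\dim V\le3$ or $\dim Z\le1$, then $\h$ is multiplicity free, which is impossible. The three partitions split into two summands only as
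$$(2,2)+(1,1),\qquad (2,2,2)+(1),\qquad (2,1,1)+(1,1,1),\qquad (1^4)+(1^4).$$
Hence $\dim V=4$, and either $\delta(D|_V)\le1$, or $\dim Z=2$ and $D|_Z$ is scalar.

The stabilizer in $\gl(V)$ of the kernel of $\Lambda^2V\to Z$ has dimension at least $16-9=7$, and its elements extend to homogeneous derivations. So the first alternative contradicts Lemmas \ref{key} and \ref{rankone}.

In the second alternative we must have $[V,V]=Z$, since otherwise some homogeneous derivation is not scalar on $Z$. The bracket is then a pencil of forms, and it contains a decomposable form $\omega_1=e^1\wedge e^2$. Let $\omega_2$ be another member. If $\omega_2$ involves $e^3\wedge e^4$, we remove its mixed terms by changing $e^3,e^4$ modulo $\langle e^1,e^2\rangle$. After subtracting a multiple of $\omega_1$, the form $\omega_2$ is homogeneous of degree $1$ or $2$ in $e^3,e^4$. So the projection onto $\langle e_3,e_4\rangle$ extends to a homogeneous derivation that is not scalar on $Z$, a contradiction.

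\smallskip
\emph{Case 3: $\fc_\alpha=0$ and there are three roots.} Then $D$ is scalar on the pieces, whose dimensions are $2,2,2$ or $3,3,1$. The bracket has components of two kinds: $\Lambda^2\h_\beta\to\h_{2\beta}$, and $\h_\beta\otimes\h_\gamma\to\h_{\beta+\gamma}$ with $\beta\neq\gamma$. There is at most one component of the second kind. Two components of the first kind occur only for the roots $\beta,2\beta,4\beta$, and then there are no others. So there are at most two nonzero components.

The group $S=\prod SL(\h_\beta)$ acts on the product of the projective spaces in which these components define points. For the dimensions $2,2,2$ we have $\dim S=9$, and the product has dimension at most $1+7$. For $3,3,1$ we have $\dim S=16$, and the product has dimension at most $8+8$. Equality requires $\dim\h_\beta=\dim\h_{2\beta}=3$, with third root $3\beta$ or $-\beta$. In both situations the Jacobi identity is a nontrivial equation on the two components.

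So the orbit of the bracket always has dimension less than $\dim S$. Hence some nonzero $E\in\bigoplus\fsl(\h_\beta)$ multiplies each component by a scalar. The components correspond to independent linear relations among the three roots, so we can make $E$ a derivation by adding scalars on the pieces. This contradicts Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
By Lemmas \ref{nonsolv} and \ref{large}, $\pi(\cC)$ has at most $n-4$ parts, and at most $n-5$ parts if $n\le10$. The least partition of $n-1$ with this property is $\lambda(n)$ for $n\ge10$. For $n=7,8,9$ it is $(3,3)$, $(3,2,2)$, $(2,2,2,2)$, respectively, and every other partition with this property dominates $\lambda(n)$. It remains to apply Lemma \ref{three}.
\end{proof}

\section{Description of the frame}

\subsection{Components of the least type}
We use a perturbation argument that is standard in the theory of rigid Lie algebras. Suppose that $\ad x$ is semisimple with integer eigenvalues and with kernel $\langle x\rangle$. For $(\g',x')$ near $(\g,x)$, let $\g'_i$ be the sum of the generalized eigenspaces of $\ad x'$ whose eigenvalues lie within $1/4$ of $i$. These spaces vary continuously and satisfy
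\begin{equation}\label{cluster}
\g'=\bigoplus_i\g'_i,\qquad [\g'_i,\g'_j]\subset\g'_{i+j},\qquad \g'_0=\langle x'\rangle .
\end{equation}
Recall also that a nonempty Euclidean open subset of an irreducible variety is Zariski dense.

\begin{Lem}\label{examples}
For each of the dimension vectors $(3,2,2)$, $(4,3,1)$, $(5,4)$ and $(m,3)$ with $m\ge7$, there is a graded Lie algebra $\h=\h_1\oplus\h_2\oplus\cdots$ whose only homogeneous derivations are the multiples of the grading derivation.
\end{Lem}
\begin{proof}
In the first two cases we describe the map $d:\h^*\to\Lambda^2\h^*$ and let derivations act on $\h^*$.

For $(3,2,2)$, let $\h_1^*=\langle\ell,a,b\rangle$ and put
$$dz_1=\ell\wedge a,\quad dz_2=\ell\wedge b,\quad du_1=a\wedge z_1+\ell\wedge z_2,\quad du_2=b\wedge z_2+\ell\wedge z_1 .$$
Clearly $d^2=0$. A homogeneous derivation $E$ preserves $\ell\wedge\h_1^*$, and hence it preserves $\langle\ell\rangle$. After subtracting a multiple of the grading derivation, we have $E\ell=0$, $Ea=pa+qb+r\ell$ and $Eb=p'a+q'b+r'\ell$. Then
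$$E(du_1)=2p\,a\wedge z_1+q(b\wedge z_1+a\wedge z_2)+(r+p')\ell\wedge z_1+q'\ell\wedge z_2 .$$
This form lies in $\langle du_1,du_2\rangle$, so $q=r+p'=0$ and $q'=2p$. By symmetry, $p'=r'+q=0$ and $p=2q'$. Hence $E=0$.

For $(4,3,1)$, let $P=\langle X,Y\rangle$ and $Q=\langle q_1,q_2\rangle$. We work with modules over $\fs=\fsl(P)\oplus\fsl(Q)$. Put $\h_1^*=P\otimes Q$, and let $d$ identify $\h_2^*$ with the summand $S^2P$ of $\Lambda^2\h_1^*\cong S^2P\oplus S^2Q$. Let $\h_3^*=\langle u\rangle$, where
$$du=X^2Y\otimes q_1+(X^3+Y^3)\otimes q_2\in S^3P\otimes Q\subset\h_1^*\otimes\h_2^* .$$
We have $d^2u=0$, because $\Lambda^3\h_1^*\cong P\otimes Q$ does not contain $S^3P\otimes Q$.

The module $\fsl(\h_1^*)/\fs\cong S^2P\otimes S^2Q$ is irreducible, so the stabilizer of $d\h_2^*$ in $\fsl(\h_1^*)$ is $\fs$. Suppose that $(\xi,\eta)\in\fs$ preserves the line $\langle du\rangle$. Then $\xi$ preserves the pencil $\langle X^2Y,X^3+Y^3\rangle$, and hence the line spanned by its Jacobian $3X(2Y^3-X^3)$. This quartic has four distinct roots, so $\xi=0$. Then $\eta$ is scalar, so $\eta=0$.

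For $(5,4)$ we use the fact that $GL_5\times GL_4$ has an open orbit on $\Lambda^2\C^5\otimes\C^4$ \cite{SK}. The annihilator of a general bracket therefore has dimension $41-40=1$.

For $(m,3)$ we use the criterion of Andreev, Vinberg and Elashvili \cite{AVE}. It says that a general vector in a representation of a semisimple group has finite stabilizer if, on every simple ideal, the ratio of the trace form to the Killing form exceeds $1$. For $SL_m\times SL_3$ acting on $\Lambda^2\C^m\otimes\C^3$, the ratios are $3(m-2)/(2m)$ and $\binom m2/6$. Both exceed $1$ for $m\ge7$. The dimension of the space exceeds that of the group, so there is a nonconstant homogeneous invariant. Hence no element of $\fsl_m\oplus\fsl_3$ multiplies a general bracket by a nonzero scalar. So the annihilator of a general bracket in $\gl_m\oplus\gl_3$ is one-dimensional.
\end{proof}

\begin{Prop}\label{least}
For every $n\ge7$ there is a component $\cC_n$ of type $\lambda(n)$. On this component every operator $A_x$ is invertible or nilpotent.
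\end{Prop}
\begin{proof}
For $n\ge8$, take the algebra $\h$ of dimension $n-1$ from Lemma \ref{examples}, with its grading derivation $D$. Put $\g=\C\ltimes_D\h$, and let $x$ be the element acting as $D$. For $(\g',x')$ near $(\g,x)$, the graded algebra $\bigoplus_{i>0}\g'_i$ from \eqref{cluster} is near $\h$. By semicontinuity, its homogeneous derivations again form a line. Since $\ad x'$ is one of them, $A_{x'}$ is conjugate to a multiple of $A_x$.

For $n=7$, take $\g=\fsl_2\ltimes(\C^2\oplus\C^2)$, and let $x$ be the standard semisimple element. For nearby pairs, the subalgebra $\g'_{-2}\oplus\g'_0\oplus\g'_2$ is still perfect, so it is isomorphic to $\fsl_2$. Thus $x'=tu'$ with $t$ near $1$, where $\ad u'$ is semisimple with integer eigenvalues. Again $A_{x'}$ is conjugate to a multiple of $A_x$.

Let $\cC_n$ be any component containing $\g$. By density, $\pi(\cC_n)=\pi(A_x)=\lambda(n)$. The characteristic polynomials of the operators $tA_x$, $t\in\C$, form a closed set, so no other characteristic polynomials occur on $\cC_n$. As $A_x$ is invertible, the last assertion follows.
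\end{proof}

\subsection{Founding Lie algebras}

\begin{Th}\label{main}
Let $n\ge7$. An $n$-dimensional complex Lie algebra lies on every irreducible component of $\cL_n$ if and only if it is isomorphic to $T_a$ for some $a\preceq\lambda(n)$. Thus the frame of $\cL_n$ is the orbit closure of $T_{\lambda(n)}$.
\end{Th}
\begin{proof}
These algebras lie on every component by Lemma \ref{type} and Proposition \ref{bound}. For the converse we use $\cC_n$ and two more components.

Let $\cC'$ be a component containing $T(I)$. By \eqref{cluster}, all algebras near $T(I)$ have an abelian ideal of codimension one. This is a closed condition, so every algebra in $\cC'$ has the form $T(A)$.

Let $\cC''$ be a component containing $\fr_2\oplus\fr_2\oplus\C^{n-4}$, where $\fr_2$ is the nonabelian algebra of dimension $2$. On this algebra, the functions $\tr\ad x$ and $\tr(\ad x)^2$ have independent differentials at some $x$. The same then holds for all nearby pairs. Both differentials vanish on the image of $\ad x$, so $\rk\ad x\le n-2$ for these pairs. Hence $\det A_x=0$ throughout $\cC''$.

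An algebra in $\cC'\cap\cC''\cap\cC_n$ therefore has the form $T(A)$ with $A$ singular. By Proposition \ref{least}, $A$ is nilpotent, and by Lemma \ref{type}, $\pi(A)\preceq\lambda(n)$.
\end{proof}

\begin{Cor}
For $n\ge7$ the frame of $\cL_n$ is irreducible and is the intersection of three components. For $n\ge11$ it consists of the four algebras
$$T_{(2,2,2,1^{n-7})}\to T_{(2,2,1^{n-5})}\to T_{(2,1^{n-3})}\to\C^n .$$
\end{Cor}

\subsection{Simple connectedness}

\begin{Prop}
For $n\ge7$ the projectivizations of $\cL_n$, of each of its components, and of its frame are simply connected.
\end{Prop}
\begin{proof}
Let $Y$ be one of these varieties. It is connected by Theorem \ref{main}. It is a closed $GL_n$-stable subset of $\PP(R)$, where $R=\Lambda^2(\C^n)^*\otimes\C^n$. We show that every covering of $Y$ has a section.

Let $U$ be the unipotent radical of a Borel subgroup $B$. We construct $B$-submodules $R=R_0\supset R_1\supset\dots\supset R_k=R^U$. Suppose that $U$ acts nontrivially on $R_i$. Consider the nonzero functionals $f=\xi\varphi$, where $\xi$ is a root vector of $U$ and $\varphi\in R_i^*$ is a weight vector, and choose one of maximal weight. Then $f$ is $U$-invariant and vanishes on $R^U$. We put $R_{i+1}=\ker f$.

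Let $Y_i=Y\cap\PP(R_i)$. The module $R$ has two irreducible summands, so $Y_k$ is a projective line or a finite set. Hence any covering has a section over $Y_k$.

Suppose that it has a section $\sigma$ over $Y_{i+1}$. The set $Y_i\setminus Y_{i+1}$ lies in the affine hyperplane $f=1$, where $\exp(t\xi)$ translates $\varphi$ by $-t$. So this set is isomorphic to $\C\times Z$, where $Z$ is its slice $\varphi=0$. The section $\sigma$ extends to a neighbourhood of $Y_{i+1}$ in $Y_i$. Since $Y_i$ is compact, we may take this neighbourhood to be $N=Y_i\setminus(\Delta\times K)$, where $\Delta$ is a compact disc and $K\subset Z$ is compact.

Fix $t_0\notin\Delta$. There is a unique section over $\C\times Z$ that agrees with $\sigma$ on $\{t_0\}\times Z$. Every point $(t,z)\in N$ is joined to $(t_0,z)$ by a path in $N\cap(\C\times Z)$, so the two sections agree wherever both are defined. They glue to a section over $Y_i$, and induction completes the proof.
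\end{proof}

\section{Table of founding algebras}\label{tab}

The algebra $T_a$ has a basis consisting of $x$ and the vectors $e_{i,j}$ with $1\le j\le a_i$. Its nonzero brackets are $[x,e_{i,j}]=e_{i,j+1}$ for $j<a_i$. In the last column we omit the parts equal to $1$, so $\varnothing$ stands for the abelian algebra.

\begin{center}
Table 1. \emph{The frame of $\cL_n$ for $n\ge7$.}\\[4pt]
\begin{tabular}{|c|c|l|}
\hline
$n$ & number of algebras & partitions $a$\\
\hline
$7$ & $9$ & $\varnothing,\ (2),\ (2,2),\ (2,2,2),\ (3),\ (3,2),\ (3,3),\ (4),\ (4,2)$\\
$8$ & $8$ & $\varnothing,\ (2),\ (2,2),\ (2,2,2),\ (3),\ (3,2),\ (3,2,2),\ (3,3)$\\
$9$ & $8$ & $\varnothing,\ (2),\ (2,2),\ (2,2,2),\ (2,2,2,2),\ (3),\ (3,2),\ (3,2,2)$\\
$10$ & $5$ & $\varnothing,\ (2),\ (2,2),\ (2,2,2),\ (2,2,2,2)$\\
$\ge11$ & $4$ & $\varnothing,\ (2),\ (2,2),\ (2,2,2)$\\
\hline
\end{tabular}
\end{center}

\end{document}
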